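\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title[GL(2) Geometry and Algebras]{Integrable GL(2) Geometry and Algebras of Dimension Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem*{introStr}{Theorem~\ref{structure}}
\newtheorem*{introClass}{Theorem~\ref{classification}}
\newtheorem*{introPDE}{Theorem~\ref{embed}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Span}{span}

\begin{document}

\begin{abstract}
This article gives a short proof, without computer algebra, of Smith's
classification of integrable $GL(2)$-structures of degree 4. The torsion of such
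a structure is a binary octic $T$. One residue calculation shows that the
algebras $\R[t]/(T)$ carry a flat connection. Parallel transport then identifies
every non-flat structure, locally, with the space of generators of an
eight-dimensional algebra modulo M\"obius transformations.

The classification by the 55 root types of $T$ follows, as does the realization
of every structure by a hydrodynamically integrable PDE. One point in the
original statement is corrected: the cyclic order of the real roots is also
invariant, so the 55 root types contain 63 leaf-equivalence classes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A hyperbolic equation $F(u_{ij})=0$ in three independent variables defines a
hypersurface in the space of symmetric $3\times3$ matrices. The tangent vectors
of rank one form a field of rational normal cones on this hypersurface, that is,
a $GL(2)$-structure. Ferapontov, Hadjikos, and Khusnutdinova \cite{FHK} showed
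that the equation is integrable by hydrodynamic reductions exactly when there
are enough surfaces and 3-folds whose tangent spaces are spanned by lines of the
cones.

Smith \cite{Smith} classified all $GL(2)$-structures with this property. He
found that they have a single local invariant, a binary octic $T$, and that
connected structures are sorted by the way $T$ factors. His proof normalizes a
connection, prolongs an exterior differential system, and obtains by computer a
$9\times9$ matrix $J(T)$ that expresses $\dd T$. The columns of $J$ are then
compared with the tangent spaces of each of the 54 non-zero root types.

The purpose of this article is to prove the classification by hand. The idea is
to follow the algebra $\R[t]/(T)$ in place of the coefficients of $T$. The
isomorphism class of this algebra is the same information as the root type of
$T$. Integrability makes the algebra constant, and the class of $t$, which moves
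inside it, supplies local coordinates. No root type other than zero needs
separate treatment.

The sections and their main results, stated informally, are as follows.

Section~\ref{background} contains the definitions. In Section~\ref{2int},
2-integrability is used to write the brackets of a frame in terms of two
rational functions, one of which has residue $T$. In Section~\ref{3int},
3-integrability yields a transport equation for $T$.

Section~\ref{models} attaches an integrable structure $M_A$ to each
eight-dimensional real algebra $A$ with one generator, and shows that these are
the only non-flat examples.

\begin{introStr}
An integrable $GL(2)$-structure is locally flat if $T=0$, and otherwise it is
locally $M_A$ with $A=\R[t]/(T)$. Every octic occurs, and the value of $T$ at
one frame determines the structure nearby.
\end{introStr}

Section~\ref{moduli} deduces the classification.

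\begin{introClass}
The torsion of a connected integrable $GL(2)$-structure is a submersion into one
of the 55 root types. Two such structures are leaf-equivalent exactly when they
have the same root type and the same cyclic order of real multiplicities.
\end{introClass}

The condition on cyclic order is absent from \cite[Theorem~5.3]{Smith}, which
identifies leaf-equivalence classes with root types. That identification is
correct for 48 root types and false for the other seven; a counterexample is
given in Section~\ref{moduli}.

Section~\ref{PDEs} recovers the PDEs from a period map.

\begin{introPDE}
Locally, every integrable $GL(2)$-structure is induced by a Hessian hydrodynamic
PDE.
\end{introPDE}

Several ingredients come from earlier work. The equations satisfied along secant
3-folds form a Gibbons--Tsarev system \cite{GT}. Odesskii \cite{Odesskii}
encoded such systems as commutation relations for a family of vector fields.
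Relation~\eqref{lifted} below is of his form, and the device of expanding it
along a diagonal is taken from his Proposition~4.1. The models $M_A$ are a
coordinate-free version of his genus zero examples with colliding points
\cite[Proposition~3.2, Remark~3.3]{Odesskii}. Their secant submanifolds come from
the familiar polynomial solutions of the Gibbons--Tsarev system; see
\cite[Section~3]{PT}. For the generic PDE, Odesskii and Sokolov \cite{OS} gave a
hypergeometric parametrization, which Cl\'ery and Ferapontov \cite{CF}
recognized as the period map of hyperelliptic curves of genus three.
Section~\ref{PDEs} adapts that period map to octics with multiple roots.

The main new step concerns the residue of the Gibbons--Tsarev kernel, which
Odesskii normalizes to $1$. Here the residue is the octic $T$, and its zeros,
with their multiplicities, are used to reconstruct the whole structure.

No result of \cite{Smith} is assumed. The numerical coefficients of Smith's
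structure equations are not needed and are not recomputed. The theorem of
\cite{FHK} is used only to translate the last result into the language of
hydrodynamic reductions.

\section{Background}
\label{background}

Let $\V_n$ be the space of real polynomials of degree at most $n$. Its elements
are regarded as binary forms of degree $n$, so one of degree $n-r$ has a root of
multiplicity $r$ at $\infty$. Manifolds and maps are smooth.

\begin{defn}
A $\boldsymbol{GL(2)}$\textbf{-structure} on a 5-manifold $M$ is a field of
rational normal cones $\mathbf{C}\subset\mathbf{T}M$. A \textbf{frame} at $m$ is
a polynomial
\[
X(p)=X_0+pX_1+p^2X_2+p^3X_3+p^4X_4
\]
whose coefficients are a basis of $\mathbf{T}_mM$, such that $\mathbf{C}_m$ is
the union of the lines $\R X(p)$, $p\in\mathbb{RP}^1$. Here $X(\infty)=X_4$.
\end{defn}

The frames form a principal bundle $\B\to M$. Its group is the full linear
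symmetry group $G=\R^*\times PGL(2,\R)$ of the cone, acting by
\begin{equation}
\tilde X(p)=\kappa(\gamma p+\delta)^4X(f(p)),\qquad
f(p)=\frac{\alpha p+\beta}{\gamma p+\delta},\quad
\alpha\delta-\beta\gamma=\pm1,\quad\kappa\neq0.
\label{change}
\end{equation}
A structure is \textbf{flat} if its cones are constant in suitable local
coordinates.

A frame identifies each covector $\phi$ with the quartic $\phi(X(t))$. Let primes
denote derivatives in the parameter. Hermite interpolation shows that, for
distinct real $p_j$ and $\sum n_j\le5$, the vectors $X^{(l)}(p_j)$ with $l<n_j$
are linearly independent.

For a local frame field, the bracket $[X(p),X(q)]$ is always computed with $p$
and $q$ held constant. If $p$ and $q$ are functions on $M$, or on a submanifold
tangent to $Y=X(p)$ and $Z=X(q)$, the chain rule gives
\begin{equation}
[Y,Z]=[X(p),X(q)]+(Yq)\,X'(q)-(Zp)\,X'(p).
\label{chain}
\end{equation}

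\begin{defn}[Integrability]
A $k$-plane in $\mathbf{T}_mM$ is $\boldsymbol{k}$\textbf{-secant} if it is
spanned by $k$ lines of $\mathbf{C}_m$, and a submanifold is $k$-secant if all
its tangent spaces are. The structure is $\boldsymbol{k}$\textbf{-integrable} if
each $k$-secant plane is tangent to some $k$-secant submanifold. It is
\textbf{integrable} if it is 2-integrable and 3-integrable.
\end{defn}

Suppose that a $k$-secant submanifold, $k\le3$, is spanned at one point by
vectors $X(p_i)$ with $p_i$ finite. Nearby it is spanned by fields $Y_i=X(p_i)$,
where the $p_i$ are now functions. They are smooth, being the simple roots of the
unique monic polynomial of degree $k$ that annihilates the tangent space.

\begin{defn}[Root types]
The \textbf{root type} $[v]$ of a non-zero $v\in\V_8$ is the set of octics with
the same unordered multiplicities of real roots and the same unordered
multiplicities of conjugate pairs. Also $[0]=\{0\}$.
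\end{defn}

As in \cite{Smith}, a root type is written as a partition of 8, with square
brackets around conjugate pairs. If $v$ has degree 8, the leading coefficient
and the distinct roots are local coordinates on the submanifold $[v]\subset\V_8$.
Writing $\pi$ for the partition function, the number of root types is
\[
1+\sum_{j=0}^4\pi(8-2j)\,\pi(j)=1+22+11+10+6+5=55.
\]

\section{2-Integrability}
\label{2int}

\begin{lemma}
\label{kernel}
Let $X$ be a local frame field of a 2-integrable structure. For $p\ne q$ there
are unique functions $a(p,q)$ and $b(p,q)$ on its domain such that
\begin{equation}
[X(p),X(q)]+a(p,q)X'(q)+b(p,q)X(q)-a(q,p)X'(p)-b(q,p)X(p)=0.
\label{bracket}
\end{equation}
The functions $s(p,q)=(q-p)a(p,q)$ and $(q-p)^2b(p,q)$ are polynomials in $p$ and
$q$, and $s$ has degree at most $5$ in $p$ and at most $3$ in $q$. The octic
$T(p)=s(p,p)$ satisfies
\begin{equation}
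[X'(p),X(p)]\equiv\tfrac16\,T(p)\,X'''(p)\mod X(p),\,X'(p),\,X''(p).
\label{octic}
\end{equation}
\end{lemma}

\begin{proof}
Apply Equation~\eqref{chain} on a 2-secant surface tangent to $X(p)$ and $X(q)$
at a given point. It shows that $[X(p),X(q)]$ is a combination of the four
independent vectors $X(p)$, $X'(p)$, $X(q)$, $X'(q)$. Skew-symmetry gives the
form~\eqref{bracket}.

For a quartic $\phi(t)$, viewed as a covector, set $c(\phi)=-\phi([X(p),X(q)])$,
so that
\begin{equation}
c(\phi)=a(p,q)\phi'(q)+b(p,q)\phi(q)-a(q,p)\phi'(p)-b(q,p)\phi(p).
\label{paired}
\end{equation}
Each $c(t^j)$ is a polynomial of degree at most 4 in each of $p$ and $q$, and it
is divisible by $\varepsilon=q-p$. Put $c_j=c((t-p)^j)$ and $b=b(p,q)$. Then
\[
c_2=2s+\varepsilon^2b,\qquad
c_3=\varepsilon(3s+\varepsilon^2b),\qquad
c_4=\varepsilon^2(4s+\varepsilon^2b).
\]
Hence $s=c_3/\varepsilon-c_2$ and $\varepsilon^2b=c_2-2s$ are polynomials. The
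degree bounds hold because $\varepsilon^2s=c((t-p)^3(t-q))$ has degree at most 7
in $p$ and at most 5 in $q$.

Finally, $c_3=\varepsilon(s+c_2)=\varepsilon T(p)+O(\varepsilon^2)$ and
$c_4=O(\varepsilon^2)$. Thus the covectors $(t-p)^3$ and $(t-p)^4$ take the
values $T(p)$ and $0$ on $[X'(p),X(p)]$. They take the values $6$ and $0$ on
$X'''(p)$, and they span the annihilator of $X(p),X'(p),X''(p)$. This proves
Equation~\eqref{octic}.
\end{proof}

Consider a change of frame~\eqref{change} with variable coefficients, and write
$\mu=\kappa(\gamma p+\delta)^4$. Modulo $X,X',X''$ at $f(p)$, one has
$[\tilde X',\tilde X]\equiv\mu^2f'\,[X',X]$ and
$\tilde X'''\equiv\mu(f')^3X'''$. Therefore
\begin{equation}
\tilde T(p)=\kappa(\gamma p+\delta)^8\,T(f(p)).
\label{equivariant}
\end{equation}
So $T$ is a $G$-equivariant map $\B\to\V_8$, called the \textbf{torsion}. The
action~\eqref{equivariant} preserves root types, and it can move any non-zero
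octic to one of degree 8.

This is Smith's invariant. For any $G$-connection, the covariant derivatives of
$X(p)$ and $X'(p)$ lie in the span of $X(p),X'(p),X''(p)$. Equation~\eqref{octic}
therefore extracts $T$ linearly and equivariantly from the torsion tensor of the
connection. By the Clebsch--Gordan formula, $\V_8$ occurs exactly once in
$\V_4\otimes\wedge^2\V_4^*=\V_4\otimes(\V_2\oplus\V_6)$. Hence $T$ is a universal
constant times the $\V_8$ component used in \cite{Smith}, and the constant is
non-zero by Lemma~\ref{model} below.

\section{3-Integrability}
\label{3int}

Adjoin a coordinate $t$ to $M$ and, for $t\neq p$, lift $X(p)$ to the vector field
\[
L(p)=X(p)+a(p,t)\,\partial_t.
\]
Write $a_1$ and $a_2$ for the derivatives of $a$ in its two parameters, so
$L'(p)=X'(p)+a_1(p,t)\partial_t$.

\begin{lemma}
\label{transport}
In any local frame field of an integrable structure,
\begin{gather}
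[L(p),L(q)]+a(p,q)L'(q)+b(p,q)L(q)-a(q,p)L'(p)-b(q,p)L(p)=0,
\label{lifted}\\
L(p)\,T(t)=\bigl(2a_2(p,t)-b(p,t)\bigr)\,T(t).
\label{moving}
\end{gather}
\end{lemma}

\begin{proof}
Take a 3-secant 3-fold spanned by $Y_i=X(p_i)$, with arbitrary distinct values of
$p_1,p_2,p_3$ at a given point. Abbreviate $a_{ij}=a(p_i,p_j)$ and
$b_{ij}=b(p_i,p_j)$. For $i\ne j$, Equations~\eqref{chain} and~\eqref{bracket}
give
\[
[Y_i,Y_j]=(Y_ip_j-a_{ij})X'(p_j)-(Y_jp_i-a_{ji})X'(p_i)+b_{ji}Y_i-b_{ij}Y_j.
\]
The left side lies in the span of $Y_1,Y_2,Y_3$, and these three vectors together
with $X'(p_i)$ and $X'(p_j)$ are independent. Hence
\[
Y_ip_j=a_{ij},\qquad [Y_i,Y_j]=b_{ji}Y_i-b_{ij}Y_j.
\]
With $(p,q,t)=(p_1,p_2,p_3)$, the identity $Y_1Y_2p_3-Y_2Y_1p_3=[Y_1,Y_2]p_3$ now
says that
\begin{equation}
X(p)\,a(q,t)+a(p,t)\,a_2(q,t)+a(p,q)\,a_1(q,t)+b(p,q)\,a(q,t)
\label{symmetric}
\end{equation}
is symmetric in $p$ and $q$. This is the $\partial_t$ component of
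Equation~\eqref{lifted}. The other components are Equation~\eqref{bracket}.

Now take residues at $t=q$. Since $a(q,t)$ is $T(q)/(t-q)$ plus a polynomial, the
four terms of~\eqref{symmetric} have residues
\[
X(p)\,T(q),\qquad -a_2(p,q)\,T(q),\qquad a(p,q)\,T'(q),\qquad b(p,q)\,T(q).
\]
After $p$ and $q$ are exchanged, only the second term has a pole at $t=q$, and
its residue is $a_2(p,q)T(q)$. Equating the two totals gives
Equation~\eqref{moving}, with $q$ in place of $t$.
\end{proof}

\section{The Local Models}
\label{models}

Let $A$ be an eight-dimensional unital real algebra generated by one element,
and let $A^o\subset A$ be the open set of generators. For $h\in A^o$, let
$\chi_h$ be the characteristic polynomial of multiplication by $h$. It is also
the minimal polynomial of $h$.

A rational function $r$ without poles at the roots of $\chi_h$ defines a vector
field $r(h)$ near $h$. These fields have the same brackets as the fields
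$r(t)\partial_t$ on the line:
\begin{equation}
[r_1(h),r_2(h)]=(r_1r_2'-r_2r_1')(h).
\label{witt}
\end{equation}
In particular, $V_h=\Span\{1,h,h^2\}$ is an involutive distribution of rank 3.
Its leaves are the local orbits of the M\"obius transformations $h\mapsto f(h)$.
Let $M_A$ be the five-dimensional leaf space of $V$ near a chosen generator. Its
tangent space at the leaf through $h$ is $A/V_h$.

Define vector fields on $A^o$ by
\begin{equation}
E(p)=\frac{\chi_h(p)-\chi_h(t)}{t-p}\bigg|_{t=h},
\qquad\text{so that}\qquad (h-p)E(p)=\chi_h(p).
\label{E}
\end{equation}
The coefficient of $p^j$ in $E(p)$ is a polynomial in $h$ of degree exactly
$7-j$. Modulo $V_h$, therefore, $E(p)$ is a quartic in $p$ with independent
coefficients, and it sweeps out a rational normal cone in $A/V_h$.

When $\chi_h(p)\ne0$, the space $V_h+\R E(p)$ consists of the values $r(h)$ of
those rational vector fields $r(t)\partial_t$ on the projective line whose only
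singularity is at most a simple pole at $p$. This description is M\"obius
invariant. So a M\"obius transformation $f$ defined at $h$ carries the cone at
$h$ to the cone at $f(h)$. It sends the line with parameter $p$ to the line with
parameter $f(p)$, by continuity for every $p\in\mathbb{RP}^1$. Thus $M_A$ has a
$GL(2)$-structure, and each $h$ gives a frame $E$ modulo $V_h$.

\begin{lemma}
\label{model}
The structure $M_A$ is integrable, and the torsion of the frame given by $h$ is
$\chi_h$.
\end{lemma}

\begin{proof}
Let $k$ be 2 or 3. After a M\"obius transformation, a given $k$-secant plane is
spanned by vectors $E(p_i)$ with $p_1,\dots,p_k$ finite. Choose a polynomial $Q$
with $Q'(z)=\prod(z-p_i)$. Let $\mathcal Q$ be a small neighborhood of it in the
$k$-dimensional affine space obtained by adding polynomials of degree less than
$k$. The critical points $p_i$ are then smooth functions on $\mathcal Q$. On
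$A^o\times\mathcal Q$, consider the vector fields
\[
Y_i=\Bigl(E(p_i),\ -\chi_h(p_i)\frac{Q'(z)}{z-p_i}\Bigr),\qquad i=1,\dots,k.
\]
They are independent everywhere, since their projections to $M_A$ are.

By Equation~\eqref{E}, each $Y_i$ annihilates the map $(h,Q)\mapsto Q(h)\in A$.
This map is a submersion with $k$-dimensional fibers wherever $Q'(h)$ is
invertible. That is a dense condition, as one sees by adding a small constant to
$h$. So the $Y_i$ span an involutive distribution on a dense set, and hence
everywhere. Its leaves project to the required $k$-secant submanifolds.

To find the torsion, suppose $\chi_h(p)\neq0$ and put $e(p)=(h-p)^{-1}$.
Equation~\eqref{witt} gives $[e',e]=(h-p)^{-4}=\frac16e'''$. Since
$E=\chi_h(p)e$, it follows that
\[
[E',E]\equiv\tfrac16\,\chi_h(p)\,E'''\mod V,\,E,\,E',\,E''.
\]
Represent $M_A$ by a slice through $h$ transverse to $V$. The frame field on the
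slice differs from $E(p)$ by sections of $V$. By Equation~\eqref{witt}, brackets
of such sections with $e$, with $e'$, and with each other lie in
$V+\Span\{e,e',e''\}$. Comparison with Equation~\eqref{octic} gives $T=\chi_h$.
\end{proof}

\begin{thm}[Structure theorem]
\label{structure}
Let $X$ be a frame at $m$ of an integrable $GL(2)$-structure on a connected
manifold $M$, and let $v$ be its torsion.
\begin{enumerate}
\item If $v$ has degree 8 and leading coefficient $\ell$, put $A=\R[t]/(v)$. Then
a neighborhood of $m$ is isomorphic to an open set in $M_A$, by a map taking $X$
to the frame $\ell E$ at $h=t$.
\item If $v=0$, then $T$ vanishes identically and the structure is flat.
\end{enumerate}
Consequently, every $v\in\V_8$ is the torsion of a frame of some real-analytic
integrable structure, and $v$ determines the germ of the structure and the frame
up to isomorphism.
\end{thm}

\begin{proof}
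Extend $X$ to a local frame field.

(1) Near $m$ the octic $T$ has degree 8, so the algebras $\R[t]/(T)$ form a
vector bundle $\mathcal A$ of rank 8. By Lemma~\ref{kernel},
\[
\hat a(p,t)=a(p,t)-\frac{T(t)}{t-p}=\frac{s(p,t)-s(t,t)}{t-p}
\]
is a polynomial, of degree at most 4 in $p$. Comparing coefficients of $p$ in
\[
\nabla_{X(p)}=X(p)+\hat a(p,t)\,\partial_t
\]
therefore defines derivations $\nabla_{X_0},\dots,\nabla_{X_4}$ of the ring of
polynomials in $t$ with smooth coefficients.

If $T(p)\ne0$, then $t-p$ is invertible modulo $T$, and $\nabla_{X(p)}$ and
$\nabla_{X'(p)}$ agree with $L(p)$ and $L'(p)$ modulo $T\partial_t$. By
Equation~\eqref{moving}, $\nabla_{X(p)}$ preserves the ideal $(T)$ for such $p$,
and so for all $p$ by interpolation. Thus $\nabla$ is a connection on
$\mathcal A$. Equations~\eqref{bracket} and~\eqref{lifted} say that
$[\nabla_{X(p)},\nabla_{X(q)}]=\nabla_{[X(p),X(q)]}$ on $\mathcal A$, so $\nabla$
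is flat.

Since $\nabla$ acts by derivations, parallel transport identifies each nearby
fiber with $\mathcal A_m=A$ as an algebra. The section $t$ becomes a map $h$ from
a neighborhood of $m$ to $A^o$. It satisfies $T=\ell\chi_h$, where $\ell$ now
denotes the leading coefficient of $T$ at the variable point. Because $s$ is
cubic in its second parameter,
\[
X(p)\,h=s(p,h)(h-p)^{-1}\equiv T(p)(h-p)^{-1}=\ell E(p)\mod V_h
\]
whenever $T(p)\ne0$. So the induced map to $M_A$ takes the frame $X$ to the frame
$\ell E$. It is therefore a local diffeomorphism that preserves the cones.

(2) Evaluate Equation~\eqref{moving} at five values of $p$ and nine other values
of $t$. The result expresses $\dd T$ as a homogeneous linear function of $T$.
Hence $T$ vanishes along every path from $m$.

Now $s(p,p)=0$, so $a(p,t)$ is a polynomial of degree at most 4 in $p$ and at most
2 in $t$. The fields $L(p)$ thus define a $PGL(2,\R)$-connection on the trivial
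bundle with fiber $\mathbb{RP}^1$, and it is flat by Equation~\eqref{lifted}.
Parallel transport from $m$ gives a family of M\"obius transformations $f$ with
$X(p)f(t)=a(p,f(t))$. Use $f$ to change the frame as in Equation~\eqref{change}.
By Equations~\eqref{chain} and~\eqref{bracket}, the new frame has $a=0$.

In this frame, Equation~\eqref{paired} gives $c(t-p)=(q-p)b(p,q)$, so $b$ is a
polynomial. It also gives $c((t-p)^4)=(q-p)^4b(p,q)$, so $b$ is independent of
$q$ and has degree at most 4 in $p$. Thus $b(p,q)=\lambda(X(p))$ for a 1-form
$\lambda$. Equation~\eqref{bracket} now says that the coframe dual to $(X_i)$
satisfies $\dd\omega^i=\lambda\wedge\omega^i$. Differentiation gives
$\dd\lambda\wedge\omega^i=0$ for all five $i$, so $\dd\lambda=0$. Locally
$\lambda=\dd\rho$, and the closed forms $e^{-\rho}\omega^i$ are the differentials
of flat coordinates.

For the last assertion, Equation~\eqref{equivariant} reduces any non-zero $v$ to
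degree 8. Existence is then Lemma~\ref{model}, and uniqueness is part~(1). For
$v=0$, a constant cone on $\R^5$ is integrable by means of affine subspaces, and
its automorphisms act transitively on its frames.
\end{proof}

In particular, $\dd T$ and the curvature of any canonical connection are
functions of $T$. Smith's matrix $J$ is defined by writing $\dd T$ in a canonical
coframing of $\B$. The column space of $J(v)$ is therefore the image of $\dd T$
at any frame with torsion $v$.

\section{The Classification}
\label{moduli}

\begin{defn}
\textbf{Leaf-equivalence} is the equivalence relation on integrable structures
over connected manifolds generated by the condition
$T(\B)\cap T(\hat\B)\neq\emptyset$. The \textbf{cyclic order} of a non-zero octic
is the sequence of multiplicities of its real roots around $\mathbb{RP}^1$, up to
rotation and reversal. The zero octic is assigned the empty sequence.
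\end{defn}

\begin{thm}[Classification]
\label{classification}
Consider integrable $GL(2)$-structures over connected manifolds.
\begin{enumerate}
\item The torsion of each structure takes values in a single root type $[v]$, and
$T:\B\to[v]$ is a submersion. Thus the columns of $J(v)$ span $\mathbf{T}_v[v]$.
Every element of each of the 55 root types occurs.
\item Two structures are leaf-equivalent if and only if their torsions have the
same root type and the same cyclic order.
\item Each of the root types
\begin{gather*}
\{4,2,1,1\},\quad\{3,3,1,1\},\quad\{3,2,2,1\},\\
\{3,2,1,1,1\},\quad\{2,2,2,1,1\},\quad\{2,2,1,1,[1,1]\}
\end{gather*}
contains two leaf-equivalence classes, and $\{2,2,1,1,1,1\}$ contains three. Each
of the other 48 root types is a single class. There are 63 classes in all.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Theorem~\ref{structure} covers the case $v=0$ and shows that every octic
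occurs. By equivariance, it remains to work near a frame whose torsion $v$ has
degree 8. By the Chinese remainder theorem,
\[
A=\R[t]/(v)\cong\prod_j\mathbb{K}_j[x]/(x^{r_j}).
\]
There is one factor with $\mathbb{K}_j=\R$ for each real root, and one with
$\mathbb{K}_j=\mathbb{C}$ for each conjugate pair; $r_j$ is the multiplicity.
Let $z_j\in\mathbb{K}_j$ be the constant term of the $j$th component of $h$.
Then $\chi_h$ has the roots $z_j$, together with $\bar z_j$ for the complex
factors, each with multiplicity $r_j$. The linear map $h\mapsto(z_j)$ is onto.
So, near $h=t$, the map $(\ell,h)\mapsto\ell\chi_h$ is a submersion into $[v]$.

By Theorem~\ref{structure} and Lemma~\ref{model}, $\ell\chi_h$ is the torsion of
the frame $\ell E$ at $h$, and these frames lie over all points of a
neighborhood in $M$. Hence the root type is locally constant on $M$, and
therefore constant. Since the submersion $(\ell,h)\mapsto\ell\chi_h$ factors
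through $T$, the map $T:\B\to[v]$ is a submersion too.

(2) By part~(1), the sets $T(\B)/G$ with torsion of type $[v]$ form a cover of
$[v]/G$ by connected open sets. Two members of such a cover are joined by a
finite chain of overlapping members exactly when they lie in the same connected
component. It remains to find the components of $[v]/G$.

Within a root type, roots cannot collide or leave the real line. So the cyclic
order is locally constant, and it is also $G$-invariant. Conversely, suppose that
two non-zero octics have the same root type and cyclic order. Use $G$ to make
both monic of degree 8, with the same sequence of multiplicities along $\R$.
Interpolate linearly between corresponding real roots, and move the roots in the
upper half-plane to their counterparts without collisions. This is a path in
$[v]$ from one octic to the other.

(3) The cyclic order is unique if there are at most three distinct real roots, or
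if all real multiplicities but at most one are equal. Inspection of the
partitions of 8, 6, and 4 leaves the seven listed types. In each of them, the
cyclic order is determined by the distance around the circle between two roots:
the two of equal multiplicity in $\{4,2,1,1\}$ and $\{3,2,2,1\}$, the two simple
roots in $\{2,2,2,1,1\}$, and the two multiple roots in the other cases. This
distance has two possible values when there are four or five real roots, and
three when there are six. The total is $48+6\cdot2+3=63$.
\end{proof}

For example, the octics
\[
t^3(t-1)(t+1)\qquad\text{and}\qquad t^3(t-1)(t-2)
\]
both have a triple root at $\infty$ and root type $\{3,3,1,1\}$. Their cyclic
orders are $(3,1,3,1)$ and $(3,3,1,1)$, so connected structures with these
torsions are not leaf-equivalent. The proof of \cite[Theorem~5.3]{Smith} verifies
the equality of tangent spaces in part~(1). Passing from there to equality of
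leaves and root types requires $[v]/G$ to be connected, which is what fails in
the seven cases.

\section{GL(2) PDEs}
\label{PDEs}

An equation $F(u_{ij})=0$ in three variables is \textbf{hyperbolic} if its symbol
is non-degenerate and indefinite. The matrices of rank at most one tangent to
$F^{-1}(0)$ then form a $GL(2)$-structure. The equation is \textbf{Hessian
hydrodynamic} if it is also integrable by hydrodynamic reductions. By
\cite[Theorem~3]{FHK}, in the form quoted in \cite[Section~1]{Smith}, a hyperbolic
equation is Hessian hydrodynamic if and only if its $GL(2)$-structure is
integrable.

\begin{thm}
\label{embed}
Every integrable $GL(2)$-structure is locally isomorphic to the structure induced
by a Hessian hydrodynamic PDE.
\end{thm}

\begin{proof}
The flat structure is induced by $u_{22}=u_{13}$. By Theorem~\ref{structure} and
the result just quoted, it suffices to immerse $M_A$ in the Lagrangian
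Grassmannian of $\R^6$ as a hyperbolic hypersurface with the correct cones.

Write $\chi=\chi_h$, and let $y=\sqrt\chi=t^4+\cdots$ be its square root as a
formal Laurent series in $1/t$. In this proof, $\dd$ is the differential in $t$,
and $\Res$ is the coefficient of $\dd t/t$. Set
\[
H_h=\frac{\{\,g\,\dd t/y\;:\;g\in\R[t],\ \Res(g\,\dd t/y)=0\,\}}
{\{\,\dd(gy)\;:\;g\in\R[t]\,\}},
\qquad
\Omega(\dd\zeta_1,\dd\zeta_2)=\Res\zeta_1\,\dd\zeta_2.
\]
The skew form $\Omega$ is well defined on $H_h$, since the product of $gy$ with a
form in the numerator is polynomial.

The form $\dd(t^jy)$ has leading term $(j+4)t^{j+3}\dd t$. So $H$ is a vector
bundle of rank 6 over $A^o$, with a basis whose leading terms are $t^i\dd t$ for
$i=-4,-3,-2,0,1,2$. Two basis elements, with exponents $i$ and $j$, pair to zero
if $i+j<-2$ and to $1/(i+1)$ if $i+j=-2$. Hence $\Omega$ is non-degenerate, and
\[
\Lambda_h=\{\,\psi\,\dd t/y\;:\;\psi\in\V_2\,\}
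\]
is a Lagrangian subspace.

Write a vector field $W$ on $A^o$ as $w(h)$, where $w(t)$ is a polynomial with
coefficients depending on $h$. Put $\tilde W=W+w\,\partial_t$, where $W$
differentiates coefficients. For any such polynomial $g$, the chain rule gives
\begin{equation}
W\bigl(g(h)\bigr)=(\tilde Wg)(h).
\label{evaluate}
\end{equation}
Taking $g=\chi$ shows that $\tilde W\chi=2n\chi$ for some polynomial $n$, so
$\tilde Wy=ny$. Define $D_W\,\dd\zeta=\dd(\tilde W\zeta)$. Then
\[
D_W\frac{g\,\dd t}{y}=(\tilde Wg+w'g-ng)\frac{\dd t}{y},\qquad
D_W\,\dd(gy)=\dd\bigl((\tilde Wg+ng)y\bigr),
\]
so $D_W$ acts on sections of $H$. The polynomial $w$ is determined up to a
multiple $g_1\chi$, which changes $D_W(g\,\dd t/y)$ by $\dd(g_1gy)$. Thus $D$ is a
connection on $H$.

By Equation~\eqref{evaluate}, $[\tilde W_1,\tilde W_2]$ is a lift of $[W_1,W_2]$
of the same kind, so $D$ is flat. It preserves $\Omega$, because
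\[
(\tilde W\zeta_1)\,\dd\zeta_2+\zeta_1\,\dd(\tilde W\zeta_2)
=W(\zeta_1\,\dd\zeta_2)+\dd(w\zeta_1\zeta_2').
\]
Parallel transport therefore turns $h\mapsto\Lambda_h$ into a local map to a
fixed Lagrangian Grassmannian.

Its derivative along $W$ is a symmetric form on $\Lambda_h$. To compute it, write
$\psi_i\,\dd t/y=\dd\zeta_i$ with $\zeta_i=O(1/t)$. Then
$(W\zeta_1)\,\dd\zeta_2$ has no residue, so
\[
\Omega(D_W\,\dd\zeta_1,\dd\zeta_2)=\Res\frac{w\,\psi_1\psi_2}{\chi}\,\dd t.
\]
This vanishes when $\deg w\le2$, so the map descends to $M_A$. For $W=E(p)$, take
$w=(\chi(p)-\chi(t))/(t-p)$. The term containing $\chi(p)$ contributes no residue,
and what remains is
\begin{equation}
-\Res\frac{\psi_1\psi_2}{t-p}\,\dd t=-\psi_1(p)\,\psi_2(p).
\label{rauch}
\end{equation}
In the basis $1,t,t^2$ of $\V_2$, the derivative thus sends $E(p)$ to the matrix
$-(p^{i+j-2})_{i,j=1}^3$. These matrices span the hyperbolic hyperplane
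$U_{22}=U_{13}$, and they sweep out its cone of rank-one elements. This is the
required immersion.
\end{proof}

Theorem~\ref{classification} therefore classifies Hessian hydrodynamic PDEs as
well. When $\chi$ has distinct roots, $D$ is the Gauss--Manin connection of the
curve $y^2=\chi(t)$, and Equation~\eqref{rauch} is a form of Rauch's variational
formula \cite{Rauch}.

\section{Concluding Remarks}

For $A=\R^8$, the model $M_A$ is locally the moduli space of eight points on the
real projective line. For $A=\R[x]/(x^8)$, it is the space of 7-jets of local
parametrizations of the line, modulo M\"obius transformations. The other root
types interpolate between these two or use complex points.

The models also account for Smith's observation that $\det J(v)$ is a multiple of
the discriminant of $v$. Differentiate $\chi(t)=\det(t-h)$ along $E(p)$, and use
partial fractions together with
$\operatorname{tr}(t-h)^{-1}=\chi'(t)/\chi(t)$. The result is
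\[
E(p)\,\chi(t)=-\chi(p)\chi(t)\operatorname{tr}\bigl((h-p)^{-1}(t-h)^{-1}\bigr)
=\frac{\chi'(p)\chi(t)-\chi(p)\chi'(t)}{t-p}.
\]
This is the B\'ezoutian of $\chi$ and $\chi'$. Classically, its determinant is the
discriminant up to sign, and its rank is the number of distinct roots. Adding the
scaling direction gives Smith's rank formula for $J$. Polynomial vector fields
tangent to a discriminant, and the Gauss--Manin connection along them, are well
known in the theory of sigma functions; see \cite{BEL}.

\end{document}
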